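\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\herm}{{\sf H}}
\newcommand{\trans}{{\sf T}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bI}{{\bf I}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bS}{{\bf S}}
\newcommand{\bT}{{\bf T}}
\newcommand{\bW}{{\bf W}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\be}{{\bf e}}
\newcommand{\bs}{{\bf s}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bLam}{{\bm\Lambda}}
\newcommand{\blam}{{\bm\lambda}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

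\title{Eigen-Inference of Source Powers\\ without Exact Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Couillet, Silverstein, Bai and Debbah proposed an estimator of the powers of several sources observed through an unknown fading channel. They showed that it is strongly consistent when the numbers of antennas, sensors and samples grow at the same rate. This paper gives a short proof of their theorem. The terms of the estimator are identified with the masses of consecutive pieces of one positive measure, whose Stieltjes transform is an elementary function of that of the sample spectrum. Consistency then follows from the Mar\v{c}enko--Pastur theorem, the convergence of a trace and two short contour integrals. The exact separation theorem behind the original argument is not needed, nor is any other result that excludes outlying eigenvalues. The proof works under the weakest separability condition of the original paper, which is put in explicit form.
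\end{abstract}

\section{Introduction}
A cognitive radio may reuse a licensed band only if it leaves the licensed users undisturbed. It therefore needs to know how much power it receives from each of them, although it knows neither their data nor their channels. With $N$ sensors and $M$ samples, it must recover a diagonal matrix $\bP$ of powers from one observation of $\bY=\bH\bP^{1/2}\bX+\sigma\bW$. When $N$, $M$ and the size of $\bP$ are comparable, the eigenvalues of $\frac1M\bY\bY^\herm$ spread into clusters, and the average over a cluster is a biased estimate of the corresponding power.

For sample covariance matrices, Mestre \cite{MES08} removed this bias by writing each population eigenvalue as a contour integral of the limiting Stieltjes transform and substituting the empirical transform. Couillet, Silverstein, Bai and Debbah \cite{CSBD} carried the method over to the matrix $\bY$ above. Their main result \cite[Theorem 2]{CSBD} is the strong consistency of an explicit estimator of each power. The substitution requires that no eigenvalue approach the contour, and that the number of eigenvalues inside it be known exactly. These are the deep theorems of Bai and Silverstein \cite{BAI98,BAI99}, which \cite{CSBD} first has to extend to entries that are not identically distributed. A residue calculation with nine terms and a count of the enclosed zeros then complete the proof. The later work known to us follows the same method \cite{COU13}, and relies on eigenvalue localization when it treats fluctuations \cite{YAO12} or related models \cite{VAL12}.

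The present proof never integrates an empirical quantity along a contour. The estimator is a sum of differences between interlacing eigenvalues, and is thus a multiple of the mass of part of a positive measure $\nu_N$. Weak convergence of the spectrum and convergence of its mean give weak convergence of $\nu_N$. The limit puts no mass on the relevant closed gaps between clusters. It is therefore enough to count eigenvalues up to an error $o(N)$, which weak convergence already does. The only result on random matrices that we import is the Mar\v{c}enko--Pastur theorem.

Several ingredients are borrowed. The two-step derivation of the limiting spectrum and the change of variable $\omega(z)$ come from \cite{CSBD}, the latter following \cite{MES08}. Lemma~\ref{le:gap} is the easy half of the support criterion of Silverstein and Choi \cite{CHO95}, and contour integration is a standard way to find the mass of a cluster. Up to normalization, the density of $\nu_N$ is Krein's spectral shift function for a rank one perturbation \cite{SIM95}. The same encoding of interlacing sequences is used by Kerov \cite{KER98} and, for Wishart matrices, by Bufetov \cite{BUF13}. Ledoit and P\'ech\'e \cite{LED11} use weak limits of weighted spectral measures to study sample eigenvectors. What we add is the use of $\nu_N$ in place of exact separation, together with a rational parametrization that makes the limiting computation immediate.

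Section~\ref{sec:model} fixes the model. Section~\ref{sec:spectral} derives the limiting spectrum and states the separability condition. The consistency theorem is proved in Section~\ref{sec:inference}, and Section~\ref{sec:conclusion} concludes. The appendix checks that the hypotheses of \cite{CSBD} imply ours.

\textit{Notations:} Boldface letters are vectors and matrices, $(\cdot)^\trans$ and $(\cdot)^\herm$ are the transpose and conjugate transpose, and $\CC^\pm=\{z:\pm\Im z>0\}$. The empirical spectral distribution (e.s.d.) of a Hermitian matrix is the uniform probability measure on its eigenvalues, counted with multiplicity. Convergence of measures is weak unless stated otherwise. Numbered statements of \cite{CSBD} refer to the arXiv version.

\section{System Model}
\label{sec:model}
There are $K$ sources with fixed powers $0<P_1\le\dots\le P_K$. Source $r$ has $n_r$ antennas, and $n=n_1+\dots+n_K$. The observation is
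\begin{equation}
\bY=\bH\bP^{1/2}\bX+\sigma\bW\in\CC^{N\times M},
\end{equation}
where $\sigma>0$ and $\bP\in\RR^{n\times n}$ is diagonal with $n_r$ entries equal to $P_r$ for each $r$. The entries of $\sqrt N\bH\in\CC^{N\times n}$, $\bX\in\CC^{n\times M}$ and $\bW\in\CC^{N\times M}$ are jointly independent, with zero mean, unit variance and uniformly bounded fourth moments. They need not have the same distribution. All limits are taken as $N\to\infty$ with
\begin{equation}
M/N\to c\in(0,\infty),\qquad N/n_r\to c_r\in(0,\infty).
\end{equation}
We set $1/c_0=\sum_{r=1}^K1/c_r$, $P_0=0$ and $P_{K+1}=\infty$. The eigenvalues of $\bB_N=\frac1M\bY\bY^\herm$ are $\lambda_1\le\dots\le\lambda_N$, and its e.s.d. is $F_N$.

\section{Spectral Analysis}
\label{sec:spectral}

\subsection{Limiting spectrum of $\bB_N$}
For a finite measure $A$ on $\RR$ and $z$ outside its support, write
\begin{equation}
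m_A(z)=\int\frac{dA(t)}{t-z},\qquad u_A(z)=\int\frac{t\,dA(t)}{t-z}.
\end{equation}
The first function is the Stieltjes transform of $A$. The second ignores any mass at zero, and equals $1+zm_A(z)$ when $A$ is a probability measure. The limiting spectrum is described by the rational functions
\begin{gather}
U(w)=-\frac{\sigma^2}{w}+\sum_{r=1}^K\frac1{c_r}\frac{P_r}{P_r-w},\qquad D(s)=(1-s)\Big(1-\frac sc\Big),\\
V(w)=w\,(1-U(w)),\qquad Z(w)=w\,D(U(w)).
\end{gather}
We write $\kappa=\min(1,c)$ for the smaller root of $D$.

\begin{theorem}
\label{th:limit}
Almost surely, $F_N$ converges to a deterministic probability measure $F$, and
\begin{equation}
\label{eq:trace}
\frac1N\tr\bB_N\to\tau:=\sigma^2+\sum_{r=1}^K\frac{P_r}{c_r}.
\end{equation}
For each $z\in\CC^+$ there is exactly one $\omega=\omega(z)\in\CC^+$ with $V(\omega)\in\CC^+$ and $Z(\omega)=z$. The function $u=u_F$ satisfies
\begin{equation}
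\label{eq:curve}
u(z)=U(\omega(z)),\qquad z=\omega(z)\,D(u(z)).
\end{equation}
\end{theorem}

Apart from \eqref{eq:trace}, this is \cite[Theorem 1]{CSBD} in other variables. We derive it from the Mar\v{c}enko--Pastur theorem \cite{MAR67,SIL95}, in its form for independent entries (\cite[Theorems 4.1 and 4.3]{SIL10}; see also \cite{PAN10}).

\begin{proposition}[Mar\v{c}enko--Pastur]
\label{prop:MP}
Let $\bS\in\CC^{p\times q}$ have independent entries with zero mean, unit variance and uniformly bounded fourth moments, where $p/q\to\gamma\in(0,\infty)$. Let $\bT\in\CC^{p\times p}$ be nonnegative definite and independent of $\bS$, with e.s.d. converging almost surely to a deterministic probability measure $T$. Then the e.s.d. of $\frac1q\bS^\herm\bT\bS$ converges almost surely to a deterministic probability measure $A$. For $z\in\CC^+$, the number $\xi=-1/m_A(z)$ is the only solution in $\CC^+$ of
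\begin{equation}
z=\xi\,(1-\gamma u_T(\xi)).
\end{equation}
In particular, $u_A(z)=1-z/\xi=\gamma u_T(\xi)$.
\end{proposition}

\begin{IEEEproof}[Proof of Theorem~\ref{th:limit}]
First take $\bS=\sqrt N\bH^\herm$ and $\bT=\bP$, so that $\gamma u_T(w)=U(w)+\sigma^2/w$. After a shift by $\sigma^2$, we find that the e.s.d. of $\bH\bP\bH^\herm+\sigma^2\bI_N$ converges almost surely to a measure $R$. Moreover, for $\xi\in\CC^+$,
\begin{equation}
\label{eq:R}
w=-1/m_R(\xi)\ \text{ is the only solution in $\CC^+$ of }\ V(w)=\xi,\qquad u_R(\xi)=1-\xi/w=U(w).
\end{equation}

Next write $\bY=\bA\bS$ with $\bA=(\bH\bP^{1/2}\ \ \sigma\bI_N)$ and $\bS=\left(\begin{smallmatrix}\bX\\ \bW\end{smallmatrix}\right)$, and take $\bT=\bA^\herm\bA$. The matrix $\bT$ has the same nonzero eigenvalues as $\bH\bP\bH^\herm+\sigma^2\bI_N$, and $\frac1M\bS^\herm\bT\bS$ has the same nonzero eigenvalues as $\bB_N$. Hence $F_N$ converges almost surely, with $\gamma u_T=u_R/c$ and $u_A=u/c$. Thus $u(z)=u_R(\xi)$, where $\xi$ is the only solution in $\CC^+$ of $z=\xi(1-u_R(\xi)/c)$. By \eqref{eq:R}, the substitution $\xi=V(\omega)$ turns this equation into $z=Z(\omega)$, and \eqref{eq:curve} follows.

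Finally, $\frac1N\tr\bB_N=\frac1{NM}\sum_{j=1}^M\bs_j^\herm\bT\bs_j$, where the $\bs_j$ are the columns of $\bS$. Given $\bH$, the summands are independent, with mean $\tr\bT$ and variance at most a constant times $\tr\bT^2$. The fourth moment bound gives $\EE\tr\bT^2=O(N)$. It also shows that $\frac1N\tr\bT=\sigma^2+\frac1N\sum_{i,j}\bP_{jj}|\bH_{ij}|^2$ has variance $O(N^{-2})$. So $\frac1N\tr\bB_N$ has variance $O(N^{-2})$, and its mean tends to $\tau$. Chebyshev's inequality and the Borel--Cantelli lemma give \eqref{eq:trace}.
\end{IEEEproof}

By \eqref{eq:curve}, $u$ maps $\CC^+$ into $\CC^+$, and $\omega=z/D(u)$ is holomorphic. We extend $\omega$ to $\CC^-$ by $\omega(\bar z)=\overline{\omega(z)}$.

\subsection{Condition for separability}
\begin{definition}
A point $w\in(0,\infty)\setminus\{P_1,\dots,P_K\}$ is \emph{separating} if $V'(w)>0$ and $Z'(w)>0$.
\end{definition}

To make this explicit, put
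\begin{equation}
b(w)=(wU(w))'=\sum_{r=1}^K\frac1{c_r}\frac{P_r^2}{(P_r-w)^2}.
\end{equation}
Differentiation gives
\begin{equation}
\label{eq:deriv}
V'=1-b,\qquad Z'=(1-b)\Big(1-\frac bc\Big)-\frac{(wU')^2}{c}.
\end{equation}
Every sufficiently large $w$ is separating, and $Z(w)/w\to1$ as $w\to\infty$.

\begin{assumption}
\label{ass:sep}
Each of the intervals $(P_{k-1},P_k)$ and $(P_k,P_{k+1})$ contains a separating point.
\end{assumption}

This is Assumption 3 of \cite{CSBD}, the necessary and sufficient condition given there for the cluster of $P_k$ to be isolated. It follows from Assumptions 1 and 2 of \cite{CSBD}, under which the original theorem is stated. Both facts are verified in the appendix.

\begin{lemma}
\label{le:gap}
Let $w$ be separating and $x=Z(w)$. Then $x>0$, and $\omega$ and $u$ extend holomorphically to a disc centered at $x$. They are real on its real diameter, with $\omega(x)=w$ and $u(x)<\kappa$.
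\end{lemma}
\begin{IEEEproof}
By \eqref{eq:deriv}, $b(w)<1$ and $b(w)<c$. Since $U'(w)>0$, we get $U(w)=b(w)-wU'(w)<\kappa$, and so $x=wD(U(w))>0$. Let $\phi$ be the local inverse of $Z$ with $\phi(x)=w$. Both $\phi$ and $V\circ\phi$ are real on the real axis and have a positive derivative at $x$. They therefore map the upper half of a small disc centered at $x$ into $\CC^+$. By the uniqueness in Theorem~\ref{th:limit}, $\omega=\phi$ and $u=U\circ\phi$ there.
\end{IEEEproof}

\section{Multi-Source Power Inference}
\label{sec:inference}
Let $\blam=(\lambda_1,\dots,\lambda_N)^\trans$. Denote by $\eta_1\le\dots\le\eta_N$ and $\mu_1\le\dots\le\mu_N$ the eigenvalues of
\begin{equation}
\diag(\blam)-\tfrac1N\sqrt{\blam}\sqrt{\blam}^\trans\qquad\text{and}\qquad\diag(\blam)-\tfrac1M\sqrt{\blam}\sqrt{\blam}^\trans,
\end{equation}
respectively. Let $\mathcal N_k$ be the set of integers $i$ with $N-\sum_{r\ge k}n_r<i\le N-\sum_{r>k}n_r$.

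\begin{theorem}[{\cite[Theorem 2]{CSBD}}]
\label{th:main}
Suppose that $k$ satisfies Assumption~\ref{ass:sep}, and define
\begin{equation}
\label{eq:est}
\hat P_k=\begin{cases}
\displaystyle\frac{NM}{n_k(M-N)}\sum_{i\in\mathcal N_k}(\mu_i-\eta_i),& M\ne N,\\[3ex]
\displaystyle\frac{N^2}{n_k}\sum_{i\in\mathcal N_k}\Bigg(\sum_{j=1}^N\frac{\eta_i}{(\lambda_j-\eta_i)^2}\Bigg)^{-1},& M=N,
\end{cases}
\end{equation}
where a term with $\eta_i=\lambda_j$ for some $j$ in the second line is read as zero. Then $\hat P_k\to P_k$ almost surely.
\end{theorem}

\begin{remark}
Three misprints in the statement of \cite{CSBD} are corrected here. That statement has $\eta_i-\mu_i$, which would make $\hat P_k\le0$; the two names are exchanged between the statement and Appendix A of \cite{CSBD}. Its index set lacks the offset $N-n$ due to the noise eigenvalues. Its prefactor for $M=N$ is $N/(n_k(N-n))$, whereas the residues in that appendix give $N^2/n_k$.
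\end{remark}

We first express $\hat P_k$ through a measure $\nu_N$ and find its limit $\nu$. We then compute the masses of $F$ and $\nu$ to the right of a gap, and conclude by comparing quantiles. Fix a realization for which the two limits in Theorem~\ref{th:limit} hold. Everything that follows is deterministic.

\subsection{The estimator as a mass}
Put $\bLam=\diag(\blam)$, $\bv=\sqrt{\blam/N}$ and $y=N/M$. Then the $\eta_i$ and the $\mu_i$ are the eigenvalues of $\bLam-\bv\bv^\trans$ and $\bLam-y\bv\bv^\trans$, and
\begin{equation}
u_N(z):=u_{F_N}(z)=\bv^\trans(\bLam-z\bI_N)^{-1}\bv.
\end{equation}
We define a positive measure $\nu_N$ as the sum of $N$ pieces, with masses $d_1,\dots,d_N$.
\begin{itemize}
\item If $M\ne N$, let $d_i=(\mu_i-\eta_i)/(1-y)$, which is nonnegative by monotonicity of eigenvalues. The $i$th piece spreads this mass uniformly between $\eta_i$ and $\mu_i$.
\item If $M=N$, let $d_i=(\bv^\trans\be_i)^2$, where $\be_1,\dots,\be_N$ are real orthonormal eigenvectors of $\bLam-\bv\bv^\trans$ for $\eta_1,\dots,\eta_N$. The $i$th piece is $d_i\delta_{\eta_i}$.
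\end{itemize}
By interlacing under rank one perturbations, with $\lambda_0=-\infty$,
\begin{equation}
\label{eq:pieces}
\text{the $i$th piece of $\nu_N$ is carried by $[\lambda_{i-1},\lambda_i]$.}
\end{equation}

Provided that $\eta_i>0$ for $i\in\mathcal N_k$, both lines of \eqref{eq:est} read
\begin{equation}
\label{eq:mass}
\hat P_k=\frac N{n_k}\sum_{i\in\mathcal N_k}d_i.
\end{equation}
This is clear for $M\ne N$. For $M=N$, use $(\bLam-\eta_i\bI_N)\be_i=(\bv^\trans\be_i)\bv$. If $\eta_i=\lambda_j>0$, the $j$th coordinate gives $d_i=0$. Otherwise $\be_i=(\bv^\trans\be_i)(\bLam-\eta_i\bI_N)^{-1}\bv$. Multiplying by $\bv^\trans$ gives $u_N(\eta_i)=1$, that is, $\sum_j(\lambda_j-\eta_i)^{-1}=0$. Taking norms then gives
\[
\frac N{d_i}=\sum_{j}\frac{\lambda_j}{(\lambda_j-\eta_i)^2}=\sum_j\frac{\eta_i}{(\lambda_j-\eta_i)^2},
\]
as required.

The two cases are united by the function
\begin{equation}
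\Psi_y(s)=\int_0^s\frac{dt}{(1-t)(1-yt)},\qquad s\in\CC\setminus[\min(1,1/y),\infty),
\end{equation}
which is holomorphic in $s$ and jointly continuous in $(y,s)$. We write $\Psi=\Psi_{1/c}$, so that $\Psi'=1/D$ on $\CC\setminus[\kappa,\infty)$.

\begin{lemma}
\label{le:nu}
The measures $\nu_N$ converge to a finite measure $\nu$ with $m_\nu=\Psi(u)$ on $\CC\setminus\RR$.
\end{lemma}
\begin{IEEEproof}
We claim that $m_{\nu_N}=\Psi_y(u_N)$ on $\CC^+$. If $M=N$, the Sherman--Morrison formula gives
\[
m_{\nu_N}(z)=\bv^\trans(\bLam-\bv\bv^\trans-z\bI_N)^{-1}\bv=\frac{u_N(z)}{1-u_N(z)}=\Psi_1(u_N(z)).
\]
If $M\ne N$, the identity $\det(\bLam-s\bv\bv^\trans-z\bI_N)=(1-su_N(z))\det(\bLam-z\bI_N)$ gives
\[
e^{(1-y)m_{\nu_N}(z)}=\prod_{i=1}^N\frac{\mu_i-z}{\eta_i-z}=\frac{1-yu_N(z)}{1-u_N(z)}=e^{(1-y)\Psi_y(u_N(z))}.
\]
The two exponents are continuous on $\CC^+$ and vanish at infinity, so they agree.

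Since $u_N\to u$ and $y\to1/c$, it follows that $m_{\nu_N}\to\Psi(u)$ on $\CC^+$. Also $\nu_N(\RR)=\|\bv\|^2=\frac1N\tr\bB_N\to\tau$. By the continuity theorem for Stieltjes transforms, $\nu_N$ converges vaguely to a finite measure $\nu$ with transform $\Psi(u)$. As $z\to\infty$ along the imaginary axis, $u(z)\to0$, and hence $\omega(z)/z\to1$ by \eqref{eq:curve}. Therefore
\[
\nu(\RR)=\lim\big(-z\Psi(u(z))\big)=\lim\big(-zU(\omega(z))\big)=\tau.
\]
No mass escapes, so the convergence is weak.
\end{IEEEproof}

\subsection{Properties of $F$ and $\nu$}
\begin{lemma}
\label{le:tails}
Let $w$ be separating and $x=Z(w)$. Then $x$ lies outside the supports of $F$ and $\nu$, and
\begin{equation}
\label{eq:tails}
F((x,\infty))=\sum_{r:P_r>w}\frac1{c_r},\qquad\nu((x,\infty))=\sum_{r:P_r>w}\frac{P_r}{c_r}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
By Lemma~\ref{le:gap}, $m_F=(u-1)/z$ and $m_\nu=\Psi(u)$ are holomorphic near $x$ and real on the real axis there. Stieltjes inversion gives the first claim.

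Take a separating point $w'>\max(w,P_K)$ with $x'=Z(w')>x$, and let $\mathcal C$ be the clockwise circle with diameter $[x,x']$. The closed curve $\Gamma=\omega(\mathcal C)$ runs from $w$ to $w'$ in $\CC^+$ and returns in $\CC^-$. It thus winds once clockwise around each $P_r>w$, and does not wind around $0$ or the other powers. The curve $u(\mathcal C)$ stays in the simply connected domain $\CC\setminus[\kappa,\infty)$, where $D$ has no zero. Two integrations by parts and \eqref{eq:curve} give
\[
\oint_{\mathcal C}m_\nu\,dz=-\oint_{\mathcal C}\frac{z\,du}{D(u)}=-\oint_{\mathcal C}\omega\,du=\oint_\Gamma U(\omega)\,d\omega=2\pi i\sum_{r:P_r>w}\frac{P_r}{c_r}.
\]
Next, $0$ is outside $\mathcal C$, and $dz/z=d\omega/\omega+D'(u)\,du/D(u)$. The function $sD'(s)/D(s)$ has a primitive on $\CC\setminus[\kappa,\infty)$, so
\[
\oint_{\mathcal C}m_F\,dz=\oint_{\mathcal C}u\,\frac{dz}z=\oint_\Gamma U(\omega)\,\frac{d\omega}\omega=2\pi i\sum_{r:P_r>w}\frac1{c_r}.
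\]
The left-hand sides are $2\pi i\,\nu((x,x'))$ and $2\pi i\,F((x,x'))$. Let $w'\to\infty$.
\end{IEEEproof}

The next lemma takes the place of exact separation.

\begin{lemma}
\label{le:plateau}
Let $w<P_K$ be separating, and let $(\alpha,\beta)$ be the largest open interval that contains $x=Z(w)$ and has $F$-measure zero. Then $0<\alpha<\beta<\infty$ and $\nu([\alpha,\beta])=0$.
\end{lemma}
\begin{IEEEproof}
We have $0<\sum_{r:P_r>w}1/c_r<b(w)<1$. By \eqref{eq:tails}, $F$ has mass on both sides of $x$, so $0\le\alpha<\beta<\infty$. On $(\alpha,\beta)$ the function $u$ is real, analytic and increasing.

The function $Z$ has poles at $0$ and $\infty$, and $Z(\omega(z))=z$. Hence there is a constant $C$ with $1/C\le|\omega(z)|\le C$ for all $z\in\CC^+$ with $|z|\le\beta$. Letting $z\to t$ in \eqref{eq:curve}, we get
\begin{equation}
t/C\le|D(u(t))|\le Ct,\qquad\alpha<t<\beta.
\end{equation}
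Since $u(x)<\kappa$, the lower bound keeps $u$ below the root $\kappa$ of $D$, and away from it, on $[x,\beta)$. On $(\alpha,x]$ we have $u(t)\le u(x)$, and $D$ decreases on $(-\infty,\kappa)$. The upper bound then gives $0<D(u(x))\le D(u(t))\le Ct$, so $\alpha>0$ and $u$ is bounded below.

Thus $u$ maps $(\alpha,\beta)$ into a compact subset of $(-\infty,\kappa)$. Consequently $m_\nu=\Psi(u)$ is real, analytic and bounded on $(\alpha,\beta)$. Stieltjes inversion gives $\nu((\alpha,\beta))=0$, and an atom of $\nu$ at $\alpha$ or $\beta$ would make $m_\nu$ unbounded on this interval.
\end{IEEEproof}

\subsection{Evaluation of $\hat P_k$}
\begin{proposition}
\label{prop:tail}
Let $w<P_K$ be separating, and let $j=j(N)$ be integers with $j/N\to1-\sum_{r:P_r>w}1/c_r$. Then $\lambda_j>0$ for all large $N$, and
\begin{equation}
\sum_{i>j}d_i\to\sum_{r:P_r>w}\frac{P_r}{c_r}.
\end{equation}
\end{proposition}
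\begin{IEEEproof}
Take $x,\alpha,\beta$ as in Lemma~\ref{le:plateau}, and let $0<\varepsilon<\alpha$. By \eqref{eq:tails} and the maximality of $(\alpha,\beta)$,
\[
F((-\infty,\alpha-\varepsilon])<\lim j/N<F((-\infty,\beta+\varepsilon)).
\]
Since $F_N\to F$, we have $\alpha-\varepsilon<\lambda_j<\beta+\varepsilon$ for all large $N$. By \eqref{eq:pieces}, the pieces of $\nu_N$ with $i>j$ lie in $[\lambda_j,\infty)$ and the others lie in $(-\infty,\lambda_j]$. Hence
\[
\nu_N((\beta+\varepsilon,\infty))\le\sum_{i>j}d_i\le\nu_N([\alpha-\varepsilon,\infty)).
\]
Let $N\to\infty$, using Lemma~\ref{le:nu}, and then let $\varepsilon\to0$. Every limit point of the sum lies between $\nu((\beta,\infty))$ and $\nu([\alpha,\infty))$. By Lemma~\ref{le:plateau} both equal $\nu((x,\infty))$, which is given by \eqref{eq:tails}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
Apply Proposition~\ref{prop:tail} with a separating point in $(P_{k-1},P_k)$ and $j=N-\sum_{r\ge k}n_r$. For large $N$ we have $\eta_i\ge\lambda_j>0$ for all $i\in\mathcal N_k$, so \eqref{eq:mass} holds. If $k<K$, apply the proposition also with a separating point in $(P_k,P_{k+1})$ and $j=N-\sum_{r>k}n_r$, and subtract. In either case $\sum_{i\in\mathcal N_k}d_i\to P_k/c_k$. Since $N/n_k\to c_k$, we obtain $\hat P_k\to P_k$.
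\end{IEEEproof}

\subsection{Discussion}
Proposition~\ref{prop:tail} also covers sources that cannot be resolved. If several powers lie between two separating points, the estimator computed on the union of their index sets converges to their mean, weighted by the numbers of antennas. The counts $n_r$ need only be known up to $o(N)$.

Only the two limits of Theorem~\ref{th:limit} were used. The estimator therefore remains consistent if, for example, a bounded number of eigenvalues are moved to arbitrary points inside the gaps, although exact separation then fails. The exact separation theorem \cite[Theorem 3]{CSBD} is of independent interest, for instance for finding $n_r$ exactly, and we have not reproved it.

\section{Conclusion}
\label{sec:conclusion}
The power estimator of \cite{CSBD} is a normalized mass of the measure $\nu_N$, cut at two quantiles of the sample spectrum. Its consistency follows from weak convergence, because the limit of $\nu_N$ vanishes on the closed gaps in which those quantiles are asymptotically located. The argument covers all ratios $c$, including $M=N$, and assumes no more than the original moment and separability conditions.

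\appendix[Comparison of the Separability Conditions]
This appendix serves only to translate the hypotheses of \cite{CSBD}. As in the model of that paper, let $N\ge n$, so that $c_0\ge1$. Its conditions are written with two functions $x_G$ and $x_{\underline F}$, which in our notation are
\[
x_G(-1/w)=V(w)-\sigma^2,\qquad x_{\underline F}(-1/\xi)=\xi\,(1-u_R(\xi)/c).
\]

Let $w>0$ satisfy $b(w)<1$, and put $\xi=V(w)$. As in Lemma~\ref{le:gap}, the uniqueness in \eqref{eq:R} shows that $-1/m_R$ is the local inverse of $V$ near $\xi$. So $\xi$ is outside the support of $R$, and $u_R\circ V=U$ near $w$. It follows that $Z=x_{\underline F}(-1/V)$ near $w$, and
\begin{equation}
\label{eq:chain}
Z'(w)=V'(w)\left(1-\frac1c\int\frac{t^2\,dR(t)}{(t-\xi)^2}\right).
\end{equation}
Thus $w$ is separating exactly when $x_G'(-1/w)>0$ and $x_{\underline F}'(-1/V(w))>0$. This identifies Assumption~\ref{ass:sep} with Assumption 3 of \cite{CSBD}.

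For the other two assumptions we need the masses of the clusters of $R$. Use a circle through $V(w)$ and $V(w')$ as in Lemma~\ref{le:tails}, and let $\Gamma$ be its image under $-1/m_R$. Then $\oint m_R\,d\xi=-\oint_\Gamma V'(\omega)\,d\omega/\omega=\oint_\Gamma U(\omega)\,d\omega/\omega$, so
\begin{equation}
\label{eq:Rtail}
R((V(w),\infty))=\sum_{r:P_r>w}\frac1{c_r}\qquad\text{whenever $w>0$ and $b(w)<1$.}
\end{equation}
The function $b$ increases on $[0,P_1)$ from $b(0)=1/c_0$, is convex between consecutive powers, and decreases to $0$ on $(P_K,\infty)$. Hence $\{w\ge0:b(w)\ge1\}$, powers included, is a union of disjoint intervals $[w_\ell^-,w_\ell^+]$, $1\le\ell\le L$, listed in increasing order. Each contains at least one power. Let $g_\ell$ be the sum of $1/c_r$ over the powers in the $\ell$th interval, and put
\[
e_\ell^\pm=V(w_\ell^\pm),\qquad e_0^+=V(0)=\sigma^2,\qquad e_{L+1}^-=\infty.
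\]
The function $V$ increases where $b<1$, and $R$ is carried by $[\sigma^2,\infty)$. By \eqref{eq:Rtail}, $R$ gives mass $g_\ell$ to $[e_\ell^-,e_\ell^+]$ and the remaining mass $1-1/c_0$ to the point $\sigma^2$.

Assumption 1 of \cite{CSBD} requires $b<1$ at a specified point of each of $(P_{k-1},P_k)$ and $(P_k,P_{k+1})$. So $P_k$ is the only power in its interval, say the $\ell$th. Assumption 2 of \cite{CSBD} requires, for $j=\ell-1$ and $j=\ell$, that
\begin{equation}
\label{eq:ass2}
\frac{c_0-1}{c_0}\frac{\sigma^4}{(\sigma^2-\xi)^2}+\sum_{i=1}^{j}g_i\frac{(e_i^+)^2}{(e_i^+-\xi)^2}+\sum_{i=j+1}^{L}g_i\frac{(e_i^-)^2}{(e_i^--\xi)^2}<c
\end{equation}
at a specified point $\xi\in(e_j^+,e_{j+1}^-)$. We read that assumption according to its derivation in \cite[Section IV-A]{CSBD}, where each weight is the mass of a cluster. The printed statement reverses the sign of $c_0-1$, and writes $1/c_i$ for $g_i$, which agrees when no two powers share an interval.

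The function $t\mapsto t^2/(t-\xi)^2$ increases on $[0,\xi)$ and decreases on $(\xi,\infty)$. The left-hand side of \eqref{eq:ass2} is therefore at least $\int t^2(t-\xi)^{-2}\,dR(t)$. By \eqref{eq:chain}, the point $w$ with $V(w)=\xi$ in the corresponding component of $\{b<1\}$ is separating. This point lies in $(P_{k-1},P_k)$ for $j=\ell-1$, and in $(P_k,P_{k+1})$ for $j=\ell$. Assumptions 1 and 2 of \cite{CSBD} thus imply Assumption~\ref{ass:sep}.

\begin{thebibliography}{99}

\bibitem{MES08}
X.~Mestre, ``Improved estimation of eigenvalues and eigenvectors of covariance matrices using their sample estimates,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~11, pp. 5113--5129, 2008.

\bibitem{CSBD}
R.~Couillet, J.~W. Silverstein, Z.~Bai, and M.~Debbah, ``Eigen-inference for energy estimation of multiple sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~4, pp. 2420--2439, 2011, arXiv:1001.3934.

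\bibitem{BAI98}
Z.~D. Bai and J.~W. Silverstein, ``No eigenvalues outside the support of the limiting spectral distribution of large-dimensional sample covariance matrices,'' \emph{Ann. Probab.}, vol.~26, no.~1, pp. 316--345, 1998.

\bibitem{BAI99}
Z.~D. Bai and J.~W. Silverstein, ``Exact separation of eigenvalues of large dimensional sample covariance matrices,'' \emph{Ann. Probab.}, vol.~27, no.~3, pp. 1536--1555, 1999.

\bibitem{COU13}
R.~Couillet and M.~Debbah, ``Signal processing in large systems: a new paradigm,'' \emph{IEEE Signal Process. Mag.}, vol.~30, no.~1, 2013, arXiv:1105.0060.

\bibitem{YAO12}
J.~Yao, R.~Couillet, J.~Najim, and M.~Debbah, ``Fluctuations of an improved population eigenvalue estimator in sample covariance matrix models,'' arXiv:1108.5266, 2011.

\bibitem{VAL12}
P.~Vallet, P.~Loubaton, and X.~Mestre, ``Improved subspace estimation for multivariate observations of high dimension: the deterministic signals case,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~2, 2012, arXiv:1002.3234.

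\bibitem{CHO95}
J.~W. Silverstein and S.-I. Choi, ``Analysis of the limiting spectral distribution of large dimensional random matrices,'' \emph{J. Multivariate Anal.}, vol.~54, no.~2, pp. 295--309, 1995.

\bibitem{SIM95}
B.~Simon, ``Spectral analysis of rank one perturbations and applications,'' in \emph{Mathematical Quantum Theory II: Schr\"odinger Operators}, CRM Proc. Lecture Notes, vol.~8, 1995, pp. 109--149.

\bibitem{KER98}
S.~Kerov, ``Interlacing measures,'' in \emph{Kirillov's Seminar on Representation Theory}, Amer. Math. Soc. Transl. Ser.~2, vol.~181, 1998, pp. 35--83.

\bibitem{BUF13}
A.~Bufetov, ``Kerov's interlacing sequences and random matrices,'' \emph{J. Math. Phys.}, vol.~54, 2013, arXiv:1211.1507.

\bibitem{LED11}
O.~Ledoit and S.~P\'ech\'e, ``Eigenvectors of some large sample covariance matrix ensembles,'' \emph{Probab. Theory Related Fields}, vol.~151, pp. 233--264, 2011.

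\bibitem{MAR67}
V.~A. Mar\v{c}enko and L.~A. Pastur, ``Distribution of eigenvalues for some sets of random matrices,'' \emph{Math. USSR-Sb.}, vol.~1, no.~4, pp. 457--483, 1967.

\bibitem{SIL95}
J.~W. Silverstein and Z.~D. Bai, ``On the empirical distribution of eigenvalues of a class of large dimensional random matrices,'' \emph{J. Multivariate Anal.}, vol.~54, no.~2, pp. 175--192, 1995.

\bibitem{SIL10}
Z.~D. Bai and J.~W. Silverstein, \emph{Spectral Analysis of Large Dimensional Random Matrices}, 2nd~ed. New York: Springer, 2010.

\bibitem{PAN10}
G.~Pan, ``Strong convergence of the empirical distribution of eigenvalues of sample covariance matrices with a perturbation matrix,'' \emph{J. Multivariate Anal.}, vol.~101, no.~6, pp. 1330--1338, 2010.

\end{thebibliography}

\end{document}
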